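\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage{amssymb}
\usepackage{chemarr}
\usepackage{hyperref}

\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Conv}{Conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Short proofs of connectivity from the signed support]{Short proofs of the connectivity theorems for the signed support of a signomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Telek gave a condition, in terms of two parallel hyperplanes enclosing the positive exponent vectors, under which a signomial is negative on a connected subset of the positive orthant. We prove this theorem directly, by joining every point of the set to a fixed point with three segments in logarithmic coordinates. We also derive Telek's reductions to faces of the Newton polytope from one elementary lemma on open sets. Finally, we prove by hand that the multistationarity region of a phosphorylation cycle with at least two sites is path connected, for both the weakly and the strongly irreversible mechanism. The reason is that the logarithmic ratios of suitably ordered pairs of steady states fill a convex cone in $\R^3$.
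\end{abstract}

\maketitle

\section{Introduction}

By Descartes' rule of signs, a real polynomial in one variable has no more positive roots than its coefficients have sign changes. The same holds for real exponents \cite{Curtiss}. In several variables, bounds that do not depend on the degree go back to Khovanskii \cite{Khovanskii}. Rules of signs are known for systems supported on circuits \cite{BD} and, more recently, for general fewnomial systems \cite{Bihan}. For the components of a single fewnomial hypersurface, see \cite{BHT}.

Feliu and Telek \cite{FT} turned from the hypersurface to its complement. For a signomial $f$, that is, a polynomial with real exponents on $\R^n_{>0}$, they asked the following.

\begin{problem}
How many connected components can $f^{-1}(\R_{<0})$ have, if only the exponent vectors of $f$ and the signs of its coefficients are prescribed?
\end{problem}

They showed that there are at most two if the positive exponent vectors have a pair of strict enclosing hyperplanes \cite[Theorem 3.8]{FT}. The main connectivity criterion of Telek \cite[Theorem 2.14]{Telek} lowers this to one if a segment between negative exponent vectors on opposite sides misses the convex hull of the positive ones. Its proof, the only one we know, compares the negative components of $f$ with those of two restrictions of $f$. It passes through four propositions \cite[Propositions 2.5, 2.8, 2.9, 2.13]{Telek} and the contractibility theorem \cite[Theorem 3.6]{FT}.

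In Section \ref{Sec_Encl}, we prove the same statement from scratch (Theorem \ref{Thm_Main}). In logarithmic coordinates the negative set contains a whole line. Every point of the set can move along a ray parallel to this line, and can cross over to the line once it is far enough out. Rays in logarithmic coordinates were used in \cite{FT}. Translating a compact path, and choosing a point by convex separation, appear in \cite[Propositions 2.5 and 2.13]{Telek}. What we add is the line, together with a choice of ray by the sign of one derivative. This removes the restricted signomials, the maps between their components, the case analysis of leading and trailing coefficients, and the contractibility theorem.

In Section \ref{Sec_Faces}, we treat the two reduction theorems behind the algorithm of \cite{Telek} (Theorems \ref{Thm_Face} and \ref{Thm_Edge}). The proof of \cite[Proposition 3.3]{Telek} projects along a normal vector and then decomposes the image into pieces. We keep the projection and observe that its openness does all the work, for both theorems.

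\medskip

The motivation in \cite{Telek} was to show that the multistationarity region of the weakly irreversible two-site phosphorylation cycle is connected, as the numerical study \cite{Nam} had suggested. The proof of \cite[Theorem 4.3]{Telek} combines a criterion from \cite{TF} with a computer analysis of a polynomial with $1248$ terms. Kaihnsa and Telek \cite{KT} extended the result to any number of sites, and to both mechanisms, using the same criterion, Gale duality and the two reduction theorems.

In Section \ref{Sec_Net}, we prove these results without any of those tools (Theorem \ref{Thm_Net}). We describe a pair of steady states by its logarithmic ratios, a standard device for deciding multistationarity; see, e.g., \cite{PDSC}. The closest work is that of Holstein, Flockerzi and Conradi \cite{HFC}, who parametrized such pairs for the strongly irreversible cycles and classified their sign patterns. Our additional observation is that the admissible ratios form a single convex cone, over which the remaining parameters can be chosen continuously.

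\subsection*{Notation}
We write $v\cdot w$ for the scalar product on $\R^n$, $x^\mu$ for $x_1^{\mu_1}\cdots x_n^{\mu_n}$, and $[y,z]$ for the segment with endpoints $y$ and $z$. The convex hull of $X\subseteq\R^n$ is $\Conv(X)$, and $b_0(X)$ is the number of connected components of $X$.

\section{Enclosing hyperplanes}
\label{Sec_Encl}

\subsection{Background and definitions}
We follow the terminology of \cite{Telek}. A \emph{signomial} is a function
\[ f\colon\R^n_{>0}\to\R,\qquad f(x)=\sum_{\mu\in\sigma(f)}c_\mu x^\mu, \]
with finite \emph{support} $\sigma(f)\subseteq\R^n$ and real coefficients $c_\mu\neq0$. According to the sign of $c_\mu$, the support splits into the sets $\sigma_+(f)$ and $\sigma_-(f)$ of \emph{positive} and \emph{negative exponent vectors}. We pass to logarithmic coordinates and put
\[ \hat f(y):=\sum_{\mu\in\sigma(f)}c_\mu e^{\mu\cdot y},\qquad U(f):=\{y\in\R^n\mid \hat f(y)<0\}. \]
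The coordinate-wise logarithm maps $f^{-1}(\R_{<0})$ homeomorphically onto the open set $U(f)$.

Let $v\in\R^n\setminus\{0\}$ and $a\geq b$, and write $\mathcal H_{v,a}:=\{\mu\mid v\cdot\mu=a\}$. Then $(\mathcal H_{v,a},\mathcal H_{v,b})$ is a \emph{pair of enclosing hyperplanes} of $\sigma_+(f)$ if $v\cdot\alpha\in[b,a]$ for all $\alpha\in\sigma_+(f)$ and $v\cdot\beta\notin(b,a)$ for all $\beta\in\sigma_-(f)$. Equivalently,
\begin{equation}
\label{Eq_Encl}
c_\mu\,(v\cdot\mu-a)(v\cdot\mu-b)\leq0\qquad\text{for all }\mu\in\sigma(f).
\end{equation}
The pair is \emph{strict} if $v\cdot\beta>a$ and $v\cdot\beta'<b$ for some $\beta,\beta'\in\sigma_-(f)$.

The next lemma is a form of Descartes' rule for two sign changes, cf.\ \cite[Lemma 2.3]{Telek}. We prove it in the classical way, by dividing and differentiating.

\begin{lemma}
\label{Lemma_Ray}
Assume \eqref{Eq_Encl}. For each $y\in U(f)$, there is $u\in\{v,-v\}$ such that $y+\R_{\geq0}\,u\subseteq U(f)$.
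\end{lemma}

\begin{proof}
Let $g(t):=e^{-bt}\hat f(y+tv)$, so that $g(0)<0$. By \eqref{Eq_Encl}, every summand of
\[ e^{(b-a)t}g'(t)=\sum_{\mu\in\sigma(f)}c_\mu e^{\mu\cdot y}\,(v\cdot\mu-b)\,e^{(v\cdot\mu-a)t} \]
is non-increasing in $t$. Hence $g'\leq0$ on $[0,\infty)$ if $g'(0)\leq0$, and $g'>0$ on $(-\infty,0]$ otherwise. In either case, $g\leq g(0)<0$ on that half-line.
\end{proof}

\subsection{One negative connected component}
For $\beta\in\sigma_-(f)$, we compare the positive terms of $\hat f$ with the term of exponent $\beta$ by setting
\[ R_\beta(y):=\sum_{\alpha\in\sigma_+(f)}\frac{c_\alpha}{|c_\beta|}\,e^{(\alpha-\beta)\cdot y}. \]
If $R_\beta(y)<1$, then $y\in U(f)$. Replacing $y$ by $y+tu$ multiplies the summand indexed by $\alpha$ by $e^{t\,u\cdot(\alpha-\beta)}$.

\begin{thm}[{\cite[Theorem 2.14]{Telek}}]
\label{Thm_Main}
Let $f$ be a signomial and let $(\mathcal H_{v,a},\mathcal H_{v,b})$ be a pair of strict enclosing hyperplanes of $\sigma_+(f)$. Suppose that $\beta_1,\beta_2\in\sigma_-(f)$ satisfy
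\[ v\cdot\beta_1\geq a,\qquad v\cdot\beta_2\leq b,\qquad [\beta_1,\beta_2]\cap\Conv(\sigma_+(f))=\emptyset. \]
Then $f^{-1}(\R_{<0})$ has exactly one connected component.
\end{thm}

\begin{proof}
We may assume that $\sigma_+(f)\neq\emptyset$. Disjoint compact convex sets are strictly separated by a hyperplane, so there is $w\in\R^n$ with $w\cdot\beta_i>w\cdot\alpha$ for $i=1,2$ and all $\alpha\in\sigma_+(f)$. A large multiple $z$ of $w$ then satisfies $R_{\beta_1}(z)<1$ and $R_{\beta_2}(z)<1$. Since $v\cdot\beta_2\leq v\cdot\alpha\leq v\cdot\beta_1$ for all $\alpha\in\sigma_+(f)$, we get
\[ R_{\beta_1}(z+tv)<1\quad\text{and}\quad R_{\beta_2}(z-tv)<1\qquad\text{for all }t\geq0. \]
Thus $U(f)$ contains the line $z+\R v$.

Now let $y\in U(f)$, and take $u\in\{v,-v\}$ from Lemma \ref{Lemma_Ray}. By strictness, some $\beta\in\sigma_-(f)$ satisfies $u\cdot\beta>u\cdot\alpha$ for all $\alpha\in\sigma_+(f)$. Hence $R_\beta(p+Tu)\to0$ as $T\to\infty$, uniformly for $p\in[y,z]$. For large $T$, the polygonal path
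\[ y\;\longrightarrow\; y+Tu\;\longrightarrow\; z+Tu\;\longrightarrow\; z \]
therefore lies in $U(f)$: its first segment is on the ray $y+\R_{\geq0}\,u$, on the second we have $R_\beta<1$, and the third is on the line $z+\R v$.
\end{proof}

\begin{ex}
Take the polynomial of \cite[Example 2.15]{Telek},
\[ f=10x_1^3x_2^3+7x_1x_2+5x_1-x_1^4x_2^4-10x_1^4-10x_2^4-1, \]
with $v=(1,0)$, $a=3$, $b=1$, $\beta_1=(4,4)$, $\beta_2=(0,4)$ and $w=(0,1)$. At $x=(1,11)$ the positive terms add up to $13392<11^4$, so we can use $z=(0,\log11)$. Thus $f(x_1,11)<0$ for all $x_1>0$. Every point of $f^{-1}(\R_{<0})$ reaches this line by one horizontal and one vertical move.
\end{ex}

\begin{remark}
Without the hypothesis on $\beta_1,\beta_2$, the same path still joins any two points of $U(f)$ whose rays have the same direction. This gives the bound $b_0(U(f))\leq2$ of \cite[Theorem 3.8]{FT}.
\end{remark}

\section{Faces of the Newton polytope}
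\label{Sec_Faces}

The \emph{Newton polytope} of $f$ is $\N(f):=\Conv(\sigma(f))$, and $\N(f)_v$ is the face on which $\mu\mapsto v\cdot\mu$ is maximal. For a face $F$, the signomial $f_{|F}$ consists of the terms of $f$ with exponent vector in $F$. Everything in this section comes from the following fact.

\begin{lemma}
\label{Lemma_Sweep}
Let $U\subseteq\R^n$ be open and let $v\in\R^n$. If $U\cap(y+\R v)$ is connected or empty for every $y\in\R^n$, then $b_0(U)=b_0(U+\R v)$.
\end{lemma}

\begin{proof}
As $K$ runs through the components of $U$, the sets $K+\R v$ are open and connected, and they cover $U+\R v$. They are pairwise disjoint, because no set $y+\R v$ meets two components of $U$. So they are the components of $U+\R v$.
\end{proof}

\begin{thm}[{\cite[Theorem 3.1]{Telek}}]
\label{Thm_Face}
Let $f$ be a signomial and let $F$ be a face of $\N(f)$ containing $\sigma_-(f)$. Then $b_0(U(f))=b_0(U(f_{|F}))$.
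\end{thm}

\begin{proof}
Write $F=\N(f)_v$, and let $a$ be the value of $v\cdot\mu$ on $F$. All coefficients outside $F$ are positive, so
\[ e^{-at}\hat f(y+tv)=\hat f_{|F}(y)+\sum_{\mu\in\sigma(f)\setminus F}c_\mu e^{\mu\cdot y}e^{(v\cdot\mu-a)t} \]
is non-increasing in $t$ and tends to $\hat f_{|F}(y)$ as $t\to\infty$. It is thus negative on an interval, which is non-empty exactly when $\hat f_{|F}(y)<0$. Hence Lemma \ref{Lemma_Sweep} applies, and $U(f)+\R v=U(f_{|F})$.
\end{proof}

\begin{prop}
\label{Prop_Parallel}
Let $f$ be a signomial with $\sigma(f)\subseteq F\cup G$, where $F=\N(f)_v$ and $G=\N(f)_{-v}$. Then $b_0(U(f))=b_0\big(U(f_{|F})\cup U(f_{|G})\big)$.
\end{prop}

\begin{proof}
If $F=G$, then $f=f_{|F}=f_{|G}$. Otherwise, let $a>b$ be the values of $v\cdot\mu$ on $F$ and $G$. The function
\[ e^{-bt}\hat f(y+tv)=\hat f_{|G}(y)+e^{(a-b)t}\hat f_{|F}(y) \]
is monotone in $t$. It takes a negative value exactly when $\hat f_{|F}(y)<0$ or $\hat f_{|G}(y)<0$. Hence Lemma \ref{Lemma_Sweep} applies, and $U(f)+\R v=U(f_{|F})\cup U(f_{|G})$.
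\end{proof}

This is \cite[Proposition 3.3]{Telek}, where the components of the union are counted through the graph recording which components of $U(f_{|F})$ and $U(f_{|G})$ meet.

\begin{thm}[{\cite[Theorem 3.7]{Telek}}]
\label{Thm_Edge}
In the setting of Proposition \ref{Prop_Parallel}, suppose that $b_0(U(f_{|F}))=b_0(U(f_{|G}))=1$. If $\N(f)$ has an edge $[\beta_1,\beta_2]$ with $\beta_1\in F\cap\sigma_-(f)$ and $\beta_2\in G\cap\sigma_-(f)$, then $b_0(U(f))=1$.
\end{thm}

\begin{proof}
We may assume that $F\neq G$. Then the edge meets $F$ only in $\beta_1$ and $G$ only in $\beta_2$. Write it as $\N(f)_w$. The points $\beta_1$ and $\beta_2$ are the unique maximizers of $w\cdot\mu$ on $F$ and on $G$, so a large multiple of $w$ lies in both $U(f_{|F})$ and $U(f_{|G})$. The union of these two sets is therefore connected, and Proposition \ref{Prop_Parallel} gives the claim.
\end{proof}

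\section{The application to reaction networks}
\label{Sec_Net}

\subsection{Phosphorylation cycles and their steady states}
An enzyme $X$ can convert a substrate $A$ into a product $B$ by a \emph{weakly irreversible} or a \emph{strongly irreversible step}. These are, respectively,
\[ A+X\xrightleftharpoons[k_2]{k_1}Y\xrightarrow{k_3}Z\xrightleftharpoons[k_5]{k_4}B+X
\qquad\text{and}\qquad
A+X\xrightleftharpoons[k_2]{k_1}Y\xrightarrow{k_3}B+X. \]
Fix $m\geq2$. For each $i=1,\dots,m$, an \emph{$m$-site phosphorylation cycle} has a forward step with $(A,B,X)=(S_{i-1},S_i,E)$ and a backward step with $(A,B,X)=(S_i,S_{i-1},F)$. Every step has its own intermediates and rate constants, and may be of either kind. The network of \cite[Theorem 4.3]{Telek} has $m=2$ and four weakly irreversible steps. The two families of \cite{KT} are those in which all steps are of the same kind.

We use mass-action kinetics. Let $\kappa$ be the vector of positive rate constants and $x$ the vector of concentrations. We write $s_i$ for $x_{S_i}$ and, within a step, $y$ and $z$ for $x_Y$ and $x_Z$. Let $E_{\rm tot}$ be $x_E$ plus the concentrations of all forward intermediates, and let $F_{\rm tot}$ be $x_F$ plus those of all backward intermediates. The entries of
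\[ Wx:=\big(E_{\rm tot},\;F_{\rm tot},\;s_0+\dots+s_m-x_E-x_F\big) \]
are conserved by every reaction. They form a basis of the conservation laws, since such a law is determined by its coefficients at $E$, $F$ and $S_0$.

The \emph{parameter region of multistationarity} $\Omega$ consists of the pairs $(\kappa,c)$ for which at least two positive steady states satisfy $Wx=c$. A different basis of conservation laws changes $\Omega$ only by a linear isomorphism.

We give the formulas for weakly irreversible steps. For a strongly irreversible step, omit $k_4$, $k_5$, $z$, and the quantities $p,q$ defined next. The intermediates of a step satisfy
\[ \dot y=k_1x_Ax_X-(k_2+k_3)y,\qquad \dot z=k_3y-k_4z+k_5x_Bx_X, \]
so they are stationary if and only if
\begin{equation}
\label{Eq_Step}
y=\frac{k_1}{k_2+k_3}\,x_Ax_X\quad\text{and}\quad z=p+q,\qquad\text{where }\ p:=\frac{k_3}{k_4}\,y,\quad q:=\frac{k_5}{k_4}\,x_Bx_X.
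\end{equation}
In that case the step does not change $x_X$, and it converts $A$ into $B$ at the net rate $J:=k_3y$.

We denote the quantities of the $i$th forward step by $y_i,p_i,q_i,J_i$, and those of the $i$th backward step by $\bar y_i,\bar p_i,\bar q_i,\bar J_i$. If \eqref{Eq_Step} holds for all steps, then $\dot s_i+\dots+\dot s_m=J_i-\bar J_i$ for $i\geq1$, and $\dot s_0+\dots+\dot s_m=0$. So $x$ is a steady state if and only if \eqref{Eq_Step} holds for all steps and
\begin{equation}
\label{Eq_Flux}
J_i=\bar J_i\qquad\text{for }i=1,\dots,m.
\end{equation}

In the spirit of Clarke's convex parameters \cite{Clarke}, we solve these equations for the rate constants. Let $\xi\in\R^d_{>0}$ be a vector listing values of $x_E,x_F,s_0,\dots,s_m$, of the $m$ common rates $J_i=\bar J_i$, and of $k_2,y,p,q$ for every step. For each step, set
\[ k_3=\frac Jy,\qquad k_1=\frac{(k_2+k_3)y}{x_Ax_X},\qquad k_4=\frac Jp,\qquad k_5=\frac{k_4q}{x_Bx_X},\qquad z=p+q. \]
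By \eqref{Eq_Step} and \eqref{Eq_Flux}, this defines a continuous map $\xi\mapsto(\kappa(\xi),x(\xi))$ from $\R^d_{>0}$ onto the set of all pairs $(\kappa,x)$ such that $x$ is a positive steady state for $\kappa$.

\subsection{Pairs of steady states}
Put $\br t:=e^t-1$, which has the same sign as $t$. For $\eta=(\varepsilon,\varphi,\theta_0)\in\R^3$, let $\theta_i:=\theta_0+i(\varepsilon-\varphi)$, and consider the following three equations. They are linear in $\xi$.
\begin{align}
x_E\br\varepsilon+\sum_{i=1}^m\Big((y_i+p_i)\br{\varepsilon+\theta_{i-1}}+q_i\br{\varepsilon+\theta_i}\Big)&=0,\tag{E}\label{Eq_E}\\
x_F\br\varphi+\sum_{i=1}^m\Big((\bar y_i+\bar p_i)\br{\varphi+\theta_i}+\bar q_i\br{\varphi+\theta_{i-1}}\Big)&=0,\tag{F}\label{Eq_F}\\
\sum_{i=0}^m s_i\br{\theta_i}-x_E\br\varepsilon-x_F\br\varphi&=0.\tag{S}\label{Eq_S}
\end{align}
Let $\mathcal X$ be the set of solutions $(\eta,\xi)\in\R^3\times\R^d_{>0}$ with $\eta\neq0$ and $\varepsilon\geq\varphi$.

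\begin{lemma}
\label{Lemma_Pairs}
The continuous map $(\eta,\xi)\mapsto(\kappa(\xi),Wx(\xi))$ sends $\mathcal X$ onto $\Omega$.
\end{lemma}

\begin{proof}
Let $\kappa=\kappa(\xi)$ and $x=x(\xi)$. The positive solutions $x'$ of \eqref{Eq_Step} for this $\kappa$ are obtained from $x$ by multiplying $x_E,x_F,s_i$ by arbitrary factors $e^\varepsilon,e^\varphi,e^{\theta_i}$ and recomputing the intermediates. This multiplies
\[ y_i,p_i,J_i\ \text{ by }e^{\varepsilon+\theta_{i-1}},\qquad q_i\ \text{ by }e^{\varepsilon+\theta_i},\qquad
\bar y_i,\bar p_i,\bar J_i\ \text{ by }e^{\varphi+\theta_i},\qquad \bar q_i\ \text{ by }e^{\varphi+\theta_{i-1}}. \]
Thus $x'$ satisfies \eqref{Eq_Flux} exactly when $\theta_i-\theta_{i-1}=\varepsilon-\varphi$ for all $i$. So the positive steady states $x'\neq x$ correspond to the vectors $\eta\neq0$, and \eqref{Eq_E}, \eqref{Eq_F}, \eqref{Eq_S} say that $W(x'-x)=0$. Exchanging the two steady states replaces $\eta$ by $-\eta$, so no point of $\Omega$ is lost by requiring $\varepsilon\geq\varphi$.
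\end{proof}

The possible values of $\eta$ are described by the set
\[ C:=\{\eta\in\R^3\mid \varepsilon>\varphi,\quad \theta_0<0<\theta_m,\quad \varepsilon+\theta_0<0<\varphi+\theta_m\}. \]
It is defined by linear inequalities, hence convex. It contains $(1,-1,-m)$ because $m\geq2$.

\begin{lemma}
\label{Lemma_Cone}
If $(\eta,\xi)\in\mathcal X$, then $\eta\in C$.
\end{lemma}

\begin{proof}
Suppose that $\varepsilon=\varphi$. Then all $\theta_i$ are equal, and by \eqref{Eq_S} they have the same sign as $\varepsilon$. This sign is non-zero since $\eta\neq0$, and all terms of \eqref{Eq_E} share it, which is impossible. Hence $\varepsilon>\varphi$ and $\theta_0<\dots<\theta_m$.

If $\varepsilon>0$, then \eqref{Eq_E} needs a negative term, so $\varepsilon+\theta_0<0$. If $\varepsilon\leq0$, then $\varphi<0$, and \eqref{Eq_S} forces $\theta_0<0$. In either case, both $\theta_0$ and $\varepsilon+\theta_0$ are negative.

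If $\varphi<0$, then \eqref{Eq_F} needs a positive term, so $\varphi+\theta_m>0$. If $\varphi\geq0$, then $\varepsilon>0$, and \eqref{Eq_S} forces $\theta_m>0$. In either case, both $\theta_m$ and $\varphi+\theta_m$ are positive.
\end{proof}

\begin{thm}
\label{Thm_Net}
For every $m$-site phosphorylation cycle with $m\geq2$, the region $\Omega$ is non-empty and path connected.
\end{thm}

\begin{proof}
We first construct a continuous map $\xi^*\colon C\to\R^d_{>0}$ whose graph lies in $\mathcal X$. Assign to \eqref{Eq_E}, \eqref{Eq_F} and \eqref{Eq_S} the pairs of coordinates $(y_1,y_m)$, $(\bar y_1,\bar y_m)$ and $(s_0,s_m)$, respectively. Each pair occurs only in its own equation. For $\eta\in C$, the first member of each pair has a negative coefficient and the second a positive one, because
\[ \varepsilon+\theta_0=\varphi+\theta_1<0<\varepsilon+\theta_{m-1}=\varphi+\theta_m\qquad\text{and}\qquad\theta_0<0<\theta_m. \]
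Set all other coordinates of $\xi$ equal to $1$. In terms of its pair $(\xi_-,\xi_+)$, each equation now reads $-\lambda_-\xi_-+\lambda_+\xi_++r=0$, where $\lambda_->0$, $\lambda_+>0$ and $r$ depend continuously on $\eta$. The positive solutions
\[ \xi_-=\frac{1+|r|+r}{\lambda_-},\qquad \xi_+=\frac{1+|r|}{\lambda_+} \]
define $\xi^*$.

The graph of $\xi^*$ is non-empty and path connected, since $C$ is. Let $(\eta,\xi)\in\mathcal X$. Then $\eta\in C$ by Lemma \ref{Lemma_Cone}. The segment from $(\eta,\xi)$ to $(\eta,\xi^*(\eta))$ stays in $\mathcal X$, as the equations are linear in $\xi$. Therefore $\mathcal X$ is non-empty and path connected, and by Lemma \ref{Lemma_Pairs} so is $\Omega$.
\end{proof}

\begin{ex}
For the weakly irreversible two-site cycle, take $\eta=(\log2,-\log2,-\log4)\in C$. The three equations hold for $y_1=21$, $\bar y_2=\frac{15}8$ and $s_0=\frac{10}3$, with all other coordinates of $\xi$ equal to $1$. The two steady states have
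\[ (x_E,x_F,s_0,s_1,s_2)=\big(1,1,\tfrac{10}3,1,1\big)\qquad\text{and}\qquad\big(2,\tfrac12,\tfrac56,1,4\big), \]
and both satisfy $Wx=\big(27,\frac{63}8,\frac{10}3\big)$.
\end{ex}

\end{document}
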